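\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Net}{\mathbf{P}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\diff}{\mathrm{d}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{The Metric Inequalities of Topological Optimal Transport}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Topological optimal transport (TpOT) compares point clouds together with their persistent homology. Zhang, Stumpf, Needham and Barbensi proved that, for the exponent $p=2$, it defines a geodesic space of non-negative curvature. We determine all the metric inequalities of this space, for every $1\le p<\infty$: a finite metric space embeds in it with arbitrarily small error if and only if it is a subset of the quotient of an $L^p$-space by a group of isometries. The group is arbitrary, and the embedding can always be realised by Euclidean point clouds. For $p=2$ we turn this into an explicit and complete list of quadratic inequalities. The list is strictly stronger than all the tree comparisons of Lebedeva, Petrunin and Zolotov together, which answers a question of Zolotov in the negative. We also characterise the geodesics and find the optimal curvature inequality for every $1<p<\infty$.
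\end{abstract}

\section{Introduction}

Persistent homology summarises the shape of a point cloud in a persistence diagram, and optimal transport provides distances both between diagrams and, in the Gromov-Wasserstein (GW) form~\cite{Memoli}, between the clouds themselves. Zhang, Stumpf, Needham and Barbensi~\cite{ZSNB} coupled the two. Their \emph{measure topological networks} record a cloud, its diagram, and the incidence between points and generating cycles, and are compared by the \emph{topological optimal transport} (TpOT) distances $d_{\mathrm{TpOT},p}$. Their main theoretical result is that, for $p=2$, all geodesics are linear interpolations and the space is non-negatively curved in the sense of Alexandrov.

Theorems of this kind go back to Sturm's work on the GW distance~\cite{Sturm}, and have since been extended to partitioned networks~\cite{Partitioned}. Bauer, M\'emoli, Needham and Nishino~\cite{BMNN} recently treated GW distances with kernels valued in a metric space. They exhibit these spaces as images of Lebesgue spaces under submetries, describe their geodesics for $1<p<\infty$, and show that there is no lower Alexandrov bound when $p\ne2$. For $p=2$, the GW space also has non-negative cross-curvature~\cite{LTV}.

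A curvature bound is one constraint on the mutual distances of finitely many points, and it is natural to ask for all such constraints. For Wasserstein spaces, this line of enquiry was pursued by Andoni, Naor and Neiman~\cite{ANN} and by Zolotov~\cite{ZolMarkov,ZolFlat}. The closest work to ours is~\cite{ZolFlat}. It shows that Euclidean $2$-Wasserstein spaces, quotients of Euclidean spaces by \emph{finite} groups, compact flat orbifolds and quotients of compact Lie groups have the same finite subsets, up to arbitrarily small error. Zolotov calls these \emph{finite flat spaces}, and asks~\cite[Question~1]{ZolFlat} whether they are described intrinsically by the tree comparisons of~\cite{LPZ}.

In this paper we find all the constraints for TpOT. We prove the following.
\begin{itemize}
\item For every $1\le p<\infty$, a finite metric space embeds almost isometrically in the TpOT space if and only if it embeds isometrically in the quotient of an $L^p$-space by an \emph{arbitrary} group of isometries. Euclidean point clouds suffice for the embedding; see Theorem~\ref{thm:main}.
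\item For $p=2$, these spaces are exactly those satisfying an explicit family of quadratic inequalities; see Theorem~\ref{thm:list}. This is also an intrinsic description of finite flat spaces.
\item For every $1<p<\infty$, all TpOT geodesics are linear interpolations, and they satisfy a curvature inequality whose optimal constant we determine; see Theorems~\ref{thm:geodesics} and~\ref{thm:curvature}. The case $p=2$ is the result of~\cite{ZSNB}.
\item There is a finite metric space which satisfies all tree comparisons but violates the inequalities of the TpOT space; see Theorem~\ref{thm:plane}. Thus the answer to Zolotov's question is negative.
\end{itemize}
That TpOT obeys the inequalities of $L^p$-quotients is in line with~\cite{Sturm,BMNN}, once the diagonal of the persistence diagram is accounted for. The main work is in the converse, where an arbitrary group has to be replaced by a finite one without creating shortcuts between orbits.

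Section~\ref{sec:background} collects definitions and the results we quote. Section~\ref{sec:finite} proves the characterisation of finite subsets, and Section~\ref{sec:geodesics} applies it to geodesics and curvature. Section~\ref{sec:examples} gives two examples showing that the characterisation cannot be simplified in either of two natural ways.

\section{Mathematical background}\label{sec:background}

Throughout, $p\in[1,\infty)$ is fixed, $[n]=\{1,\dots,n\}$, and $\R^2$ carries the $\ell^p$-norm.

\subsection{Measure topological networks}

Let $\Lambda=\{(b,d):0<b<d\}$. The linear map $\Proj(b,d)=(\frac{b+d}2,\frac{b+d}2)$ sends each point of $\R^2$ to a nearest point of the diagonal.

\begin{definition}[Measure Topological Network~\cite{ZSNB}]
A \emph{network} is a triple $P=((X,k,\mu),(Y,\iota,\nu),\omega)$, where
\begin{itemize}
\item $(X,\mu)$ is a Polish probability space and $k:X\times X\to\R$ is bounded, symmetric and measurable;
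\item $Y$ is a locally compact Polish space, possibly empty, $\nu$ is a Radon measure on $Y$, and $\iota:Y\to\Lambda$ is continuous, with $\|\iota-\Proj\iota\|\in L^r(\nu)$ for all $1\le r<\infty$;
\item $\omega:X\times Y\to\R$ is bounded and measurable, and lies in $L^p(\mu\otimes\nu)$.
\end{itemize}
\end{definition}

The integrability of $\omega$ is automatic when $\nu$ is finite. We include it so that all distances are finite. The \emph{network of a point cloud} $X\subset\R^m$ has the Euclidean distance as $k$ and the uniform measure as $\mu$. Its set $Y$ is the Vietoris-Rips persistence diagram of $X$ in a fixed positive degree, with counting measure, and $\omega$ is the incidence function of a choice of generating cycles.

A \emph{pair of couplings} of networks $P,P'$ consists of a coupling $\pi^v$ of $\mu,\mu'$ and a measure $\pi^e$ on $(Y\sqcup\{\partial\})\times(Y'\sqcup\{\partial\})$ which has no mass at $(\partial,\partial)$ and whose marginals restrict to $\nu$ on $Y$ and $\nu'$ on $Y'$. The point $\partial$ represents the diagonal. We put $\omega(\cdot,\partial)=\omega'(\cdot,\partial)=0$. In a pair $(y,\partial)$ we read $\iota'(\partial)$ as $\Proj\iota(y)$, and symmetrically for $(\partial,y')$. The \emph{cost} of the pair is
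\[
\|k-k'\|^p_{L^p(\pi^v\otimes\pi^v)}+\|\omega-\omega'\|^p_{L^p(\pi^v\otimes\pi^e)}+\|\iota-\iota'\|^p_{L^p(\pi^e)},
\]
and $d(P,P')=d_{\mathrm{TpOT},p}(P,P')$ is the $p$th root of the infimal cost. We use the following results of~\cite[Sections~3.2 and~4.3]{ZSNB}, valid for every $p$.
\begin{itemize}
\item The infimum is attained, and $d$ is a pseudometric. We write $\Net_p$ for the resulting metric space.
\item If $(\pi^v,\pi^e)$ is optimal, then the networks with measures $\pi^v,\pi^e$ and functions
\[
k_t=(1-t)k+tk',\qquad \omega_t=(1-t)\omega+t\omega',\qquad \iota_t=(1-t)\iota+t\iota'\qquad(0<t<1)
\]
form a geodesic from $P$ to $P'$. Such geodesics are called \emph{convex}.
\end{itemize}
Geodesics are always minimising and parametrised by $[0,1]$ at constant speed.

\subsection{Isometric quotients of \texorpdfstring{$L^p$}{Lp}-spaces}

By an \emph{$L^p$-space} we mean a real separable one. Every non-zero such space is isometric to $L^p(\Omega,\lambda)$ for a standard probability space $(\Omega,\lambda)$.

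\begin{definition}[$L^p$-Quotient]
Let $\Gamma$ be any group of surjective isometries of an $L^p$-space $E$. The metric space $E/\Gamma$ induced by the pseudometric $\inf_{\gamma\in\Gamma}\|x-\gamma y\|$ is an \emph{$L^p$-quotient}. It is a \emph{permutation quotient} if $E=\ell^p_N$ is finite-dimensional and $\Gamma$ consists of coordinate permutations.
\end{definition}

To points $x_1,\dots,x_n$ of a metric space, not necessarily distinct, we associate the array of $p$th powers of their distances, an element of $\R^{\binom n2}$. Let $\Tc_n$, $\Qc_n$ and $\Fc_n$ be the sets of arrays arising from $\Net_p$, from $L^p$-quotients and from permutation quotients, respectively. A metric space $([n],\rho)$ \emph{embeds almost isometrically} in $\Net_p$ if $\rho^p\in\overline{\Tc_n}$. A \emph{metric inequality} is a closed condition on the distances between $n$ points. Hence the sets $\overline{\Tc_n}$ determine exactly which metric inequalities hold in $\Net_p$.

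We need the classical description of isometries. Every $L^p$-space $E$ embeds linearly and isometrically in some $L^p(\Omega,\lambda)$ as above, in such a way that each surjective isometry of $E$ has the form
\begin{equation}\label{eq:lamperti}
x\mapsto w\cdot(x\circ\phi)+c,\qquad\text{with}\quad\int|w|^p\,(f\circ\phi)\,\diff\lambda=\int f\,\diff\lambda\quad\text{for all }f\ge0.
\end{equation}
Here $c\in E$, the function $w$ is non-zero almost everywhere, and $\phi$ is an automorphism of $\Omega$, defined modulo null sets, which preserves the measure class. For $p\ne2$ this is the Mazur-Ulam theorem together with the Banach-Lamperti theorem~\cite{Lamperti}. For $p=2$, realise $E$ as a Gaussian Hilbert space. Each orthogonal map is then induced by a measure-preserving $\phi$, and $w=1$.

\subsection{Tree comparison and Markov type}\label{sec:trees}

Let $(M,\rho)$ be a finite metric space. Following~\cite{LPZ}, $M$ \emph{satisfies all tree comparisons} if every finite tree whose vertices $u$ carry labels $\bar u\in M$ admits a map $f$ to a Hilbert space with
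\begin{equation}\label{eq:tree}
\|f(u)-f(v)\|\ge\rho(\bar u,\bar v)\ \text{ for all }u,v,\qquad\text{with equality when $u,v$ are adjacent.}
\end{equation}
For complete length spaces, the comparison for the tripod alone is equivalent to non-negative curvature. On Riemannian manifolds, larger trees force the Ma-Trudinger-Wang condition~\cite{LPZ}, which is strictly stronger~\cite{Kim}.

Let $T_M$ be the universal cover of the complete graph on $M$, with its natural labels. Every labelled tree has a label-preserving map to $T_M$ sending adjacent vertices to adjacent or equal ones. So a single map on $T_M$ satisfying~\eqref{eq:tree} gives all tree comparisons.

A metric space has \emph{Markov type $2$ with constant $1$} if every stationary reversible Markov chain $(Z_t)$ on a finite set, mapped into the space, satisfies
\begin{equation}\label{eq:markov}
\mathbb E\,d(Z_0,Z_t)^2\le t\,\mathbb E\,d(Z_0,Z_1)^2\qquad(t\ge1).
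\end{equation}
Hilbert spaces have this property~\cite{Ball}, and so do their quotients by finite groups of isometries~\cite[Theorem~1]{ZolMarkov}.

\section{Finite subsets of the space of topological networks}\label{sec:finite}

We will prove the inclusions $\Tc_n\subset\overline{\Qc_n}$ and $\Fc_n\subset\Tc_n$, and the equality $\Qc_n=\overline{\Fc_n}$.

\subsection{From networks to quotients}

\begin{lemma}\label{lem:dense}
Networks with $X,Y$ finite and with rational weights are dense in $\Net_p$.
\end{lemma}

\begin{proof}
Choose a compact $Y_0\subset Y$ outside which the integrals of $\|\iota-\Proj\iota\|^p$ and $|\omega|^p$ are small. Matching $Y\setminus Y_0$ with $\partial$ shows that restricting to $Y_0$ changes the network little. Now $\nu(Y_0)<\infty$ and $\iota$ is bounded. By martingale convergence, there are finite partitions of $X$ and $Y_0$ such that $\iota$ is close in $L^p$ to its averages over cells, and $k,\omega$ are close to their averages over products of cells. The averages of $\iota$ lie in the convex set $\Lambda$. The cells of positive measure therefore form a finite network, and coupling each point with its cell has small cost.

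Finally, perturb the weights to rational ones. Couple the common mass identically, the excess mass in $X$ arbitrarily, and the excess mass in $Y$ with $\partial$. The cost tends to zero with the perturbation.
\end{proof}

\begin{proposition}\label{prop:TQ}
$\Tc_n\subset\overline{\Qc_n}$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:dense}, it is enough to treat finite networks $P_1,\dots,P_n$ with rational weights. Their couplings form rational polytopes. So, given $\varepsilon>0$, we can choose for each $i<j$ a rational pair of couplings of cost at most $d(P_i,P_j)^p+\varepsilon$. Let $m$ be a common denominator of all weights and couplings, and split every point into copies of mass $1/m$. This does not change the points of $\Net_p$. Now each $X_i$ is $[m]$, and each chosen pair is given by a permutation of $[m]$ and a partial matching between $Y_i$ and $Y_j$.

We replace $\partial$ by an infinite reservoir. Let $\Delta$ be a finite non-empty subset of the diagonal containing every $\Proj\iota_i(y)$. Put $I=\Delta\times\mathbb N$, and let $\beta:I\to\Delta$ be the first coordinate. Identify each $Y_i$ with a finite subset of $I$. Outside $Y_i$, extend $\iota_i$ by $\beta$ and $\omega_i$ by zero. Give each point of $I$ mass $1/m$. Then $z_i=(k_i,\omega_i,\iota_i)$ lies in the translate by $(0,0,\beta)$ of the $L^p$-space
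\[
L^p([m]^2)\oplus_p L^p([m]\times I)\oplus_p L^p(I;\R^2).
\]
Let $\Gamma$ be the group of pairs $(\sigma,\tau)$ of permutations of $[m]$ and of $I$ such that $\beta\circ\tau=\beta$ outside a finite set. It acts on this translate by composition, through surjective isometries.

An element $(\sigma,\tau)$ determines a pair of couplings, in which $y\in Y_i$ is matched to $\tau(y)$ if $\tau(y)\in Y_j$, and all other points of $Y_i$ and $Y_j$ are matched to $\partial$. Since $\Proj$ is a nearest-point map, the cost of this pair is at most $\|z_i-z_j\circ(\sigma,\tau)\|^p$. So the quotient distance is at least $d(P_i,P_j)$.

Conversely, start with the chosen partial matching. Pair each unmatched $y\in Y_i$ with its own element of $I\setminus Y_j$ at which $\beta=\Proj\iota_i(y)$, and treat the unmatched points of $Y_j$ symmetrically. The fibres of $\beta$ are infinite, so this finite partial bijection extends to a permutation $\tau$ which preserves $\beta$ elsewhere. With the chosen $\sigma$, the quantity $\|z_i-z_j\circ(\sigma,\tau)\|^p$ equals the chosen cost, which is at most $d(P_i,P_j)^p+\varepsilon$.
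\end{proof}

\subsection{From arbitrary groups to finite groups}

The distances between $n$ orbits are nearly attained by $\binom n2$ isometries, which define an action of a free group. We first approximate this action on a large ball by an action through a finite group. This gives no control on long words, which could bring the orbits close together. We then add a small perturbation which penalises long words. We write $|g|$ for word length.

The first lemma is related to the approximation of unitary representations of free groups by finite ones~\cite{LS}, and of linear isometries of $L^p$ by compact groups~\cite{GP}. Its proof uses the Maharam extension and a skew product, which are applied to affine actions on $L^p$ in~\cite{MS}.

\begin{lemma}[Local Approximation]\label{lem:local}
Let the free group $F$ on a finite set $\Sigma$ act by isometries on an $L^p$-space $E$. Let $z_1,\dots,z_n\in E$, $R\in\mathbb N$ and $\delta>0$. There are vectors $z_i'\in\ell^p_N$ and a homomorphism $q$ from $F$ to the coordinate permutations of $\ell^p_N$ such that
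\[
\Big|\,\|z_i'-q(g)z_j'\|-\|z_i-gz_j\|\,\Big|\le\delta\qquad\text{for all $i,j$ and all }|g|\le R.
\]
\end{lemma}

\begin{proof}
Put $S=\{gz_i:|g|\le R,\ i\in[n]\}$, $S_s=S\cap s^{-1}S$ and $\eta=\delta/(R+1)$. We will find $\Phi:S\to\ell^p_N$ and coordinate permutations $q(s)$, $s\in\Sigma$, with
\begin{equation}\label{eq:Phi}
\big|\|\Phi x-\Phi y\|-\|x-y\|\big|<\eta\quad(x,y\in S),\qquad\|\Phi(sx)-q(s)\Phi x\|<\eta\quad(x\in S_s).
\end{equation}
Since $F$ is free, $q$ extends to a homomorphism. The second estimate also holds for inverses of generators, so by induction $\|\Phi(gz_j)-q(g)\Phi z_j\|\le|g|\eta$ for $|g|\le R$. Then $z_i'=\Phi z_i$ are as required.

\emph{Step 1: removing the weights.} For $K>0$, give $\Omega\times\R$ the measure $\hat\lambda=\lambda\otimes K^{-1}e^t\diff t$. Put $\Omega_K=\Omega\times[0,K]$ and $Jx(\xi,t)=e^{-t/p}x(\xi)$. Then $\hat\lambda(\Omega_K)<\infty$ and $\|Jx\|_{L^p(\Omega_K)}=\|x\|$.

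Write a generator $s$ in the form~\eqref{eq:lamperti}, and let $h=\log|w|^p$. By~\eqref{eq:lamperti}, the automorphism $\hat\phi(\xi,t)=(\phi(\xi),t-h(\xi))$ preserves $\hat\lambda$, and
\begin{equation}\label{eq:J}
J(sx)=\sgn(w)\,(Jx)\circ\hat\phi+Jc.
\end{equation}
Let $B=\Omega_K\setminus\hat\phi^{-1}\Omega_K$ and $B'=\Omega_K\setminus\hat\phi\,\Omega_K$. Then $\hat\phi$ maps $\Omega_K\setminus B$ onto $\Omega_K\setminus B'$, so $\hat\lambda(B)=\hat\lambda(B')$. For every $y\in E$, dominated convergence gives
\[
\int_B|Jy|^p\,\diff\hat\lambda=\int|y|^p\min(1,|h|/K)\,\diff\lambda\longrightarrow0\qquad(K\to\infty).
\]
The same holds for $B'$, with $h\circ\phi^{-1}$ in place of $h$. Fix $K$ so large that, for every generator $s$,
\begin{equation}\label{eq:boundary}
\sum_{x\in S_s}\big(\|J(sx)\|_{L^p(B)}+\|Jx\|_{L^p(B')}\big)^p<\eta^p.
\end{equation}

\emph{Step 2: removing the signs and translations.} For $L>0$, let $\theta(a)$ be the distance from $a$ to $2L\Z$. This function is even and $1$-Lipschitz. Let $\Xi=\Omega_K\times(\R/2L\Z)$, with the uniform probability measure on the second factor, and put
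\[
\Psi x(\zeta,b)=\theta(Jx(\zeta)+b).
\]
The average over $b$ of $|\theta(a+b)-\theta(a'+b)|^p$ lies between $(1-|a-a'|/L)_+|a-a'|^p$ and $|a-a'|^p$. Hence $\|\Psi x-\Psi y\|\to\|x-y\|$ as $L\to\infty$. Fix $L$ so that the error is less than $\eta$ for all $x,y\in S$.

For each $s$, we couple the measure on $\Xi$ with itself. If $\zeta\notin B$, pair $(\zeta,b)$ with
\[
(\zeta',b')=\big(\hat\phi(\zeta),\ \sgn(w)(b+Jc(\zeta))\big).
\]
This map preserves measure, and $\Psi(sx)(\zeta,b)=\Psi x(\zeta',b')$ by~\eqref{eq:J} and the evenness of $\theta$. On the remainder, couple $\zeta\in B$ with $\zeta'\in B'$ arbitrarily and take $b'=b$. There we have $|\Psi(sx)(\zeta,b)-\Psi x(\zeta',b)|\le|J(sx)(\zeta)|+|Jx(\zeta')|$. By~\eqref{eq:boundary}, the integral of $\sum_{x\in S_s}|\Psi(sx)(\zeta,b)-\Psi x(\zeta',b')|^p$ against the coupling is less than $\eta^p$.

\emph{Step 3: sampling.} Normalise the measure on $\Xi$ to a probability measure, and rescale $\Psi$ so that $L^p$-norms are unchanged. By Step~2, the laws of the bounded random vectors $(\Psi(sx))_{x\in S_s}$ and $(\Psi x)_{x\in S_s}$ are at $p$-Wasserstein distance less than $\eta$ in $\ell^p(S_s)$. Take independent samples $\chi_1,\chi_2,\dots$ from $\Xi$ and put $\Phi x=N^{-1/p}(\Psi x(\chi_r))_{r\le N}$. Almost surely, for large $N$, the first estimate in~\eqref{eq:Phi} holds and the corresponding empirical laws are still at distance less than $\eta$, for every $s$. By Birkhoff's theorem, this last distance is attained by a permutation of the samples. This permutation gives $q(s)$.
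\end{proof}

The penalty comes from chains modulo $2$. The idea is taken from the wall structures on $\Z/2$-homology covers of Arzhantseva, Guentner and \v Spakula~\cite{AGS}; see also the quotients of the cube in~\cite{KN}.

Consider a finite connected graph, possibly with loops and multiple edges, with edge set $\mathcal E$ and edge lengths $\ell_e>0$. Identify a set of edges $C$ with a $1$-chain modulo $2$, and let $\ell(C)$ be its total length. Define $v_C\in\ell^p(\mathcal E\times\Z/2)$ to equal $(\ell_e/2)^{1/p}$ at the points $(e,\mathbf 1_C(e))$, and zero elsewhere. We have three elementary facts.
\begin{itemize}
\item $\|v_C-v_{C'}\|^p=\ell(C+C')$.
\item Adding a fixed chain, or applying a length-preserving permutation of $\mathcal E$, acts on the vectors $v_C$ by a coordinate permutation.
\item A chain with boundary $[a]+[b]$ contains a path from $a$ to $b$, because each of its components has an even number of vertices of odd degree.
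\end{itemize}

\begin{lemma}\label{lem:cone}
The set $\Fc_n$ is a convex cone, and it contains the array $(r_{ij})$ of every metric $r$ on $[n]$.
\end{lemma}

\begin{proof}
For the first claim, rescale, and take $\ell^p$-sums with the product group acting. For the second, give the complete graph on $[n]$ the lengths $r_{ij}$, and let its group of cycles modulo $2$ act by addition. Let $C_1=\emptyset$, and let $C_i$ be the edge $\{1,i\}$ for $i>1$. The $p$th power of the distance between the orbits of $v_{C_i}$ and $v_{C_j}$ is the least length of a chain with boundary $[i]+[j]$. This is $r_{ij}$.
\end{proof}

\begin{lemma}\label{lem:walls}
Let $q$ be a homomorphism from the free group $F$ on a finite set $\Sigma$ onto a finite group $Q$. There are an action of $F$ by coordinate permutations of some $\ell^p_{N'}$ and a vector $v$ such that
\[
\|v-sv\|^p=1\quad(s\in\Sigma),\qquad\|v-gv\|^p\ge|q(g)|\quad(g\in F),
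\]
where $|q(g)|$ is the word length with respect to $q(\Sigma)$.
\end{lemma}

\begin{proof}
Use the Cayley graph of $Q$, in which the edge $(a,s)\in Q\times\Sigma$ joins $a$ to $aq(s)$ and has length $1$. Let $s$ act on chains by $C\mapsto q(s)C+\{(1,s)\}$, and take $v=v_\emptyset$. The first identity is immediate. The map sending $C$ to its boundary plus $[1]$ intertwines this action with left multiplication by $q(s)$. So the image of $\emptyset$ under $g$ has boundary $[1]+[q(g)]$, and therefore has at least $|q(g)|$ edges.
\end{proof}

\begin{proposition}\label{prop:QF}
$\Qc_n=\overline{\Fc_n}$. Moreover, each array in this set is realised in an $L^p$-quotient in which the infima defining the $\binom n2$ distances are attained.
\end{proposition}

\begin{proof}
Let $F$ be the free group on symbols $s_{ij}$, $i<j$.

Suppose first that $\rho_{ij}=\inf_{\gamma\in\Gamma}\|z_i-\gamma z_j\|$, and let $\delta>0$. Let $s_{ij}$ act as an element of $\Gamma$ with $\|z_i-s_{ij}z_j\|\le\rho_{ij}+\delta$. Choose $R$ with $\delta R\ge\max\rho_{ij}^p$. Take $z_i'$ and $q$ from Lemma~\ref{lem:local}, and then $v$ from Lemma~\ref{lem:walls} with $Q=q(F)$. The group $F$ permutes the coordinates of $\ell^p_N\oplus_p\ell^p_{N'}$, and the vectors $z_i''=(z_i',\delta^{1/p}v)$ satisfy
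\[
\|z_i''-gz_j''\|^p=\|z_i'-q(g)z_j'\|^p+\delta\|v-gv\|^p.
\]
For $g=s_{ij}$ this is at most $(\rho_{ij}+2\delta)^p+\delta$. Now let $g$ be arbitrary. If $|q(g)|\le R$, then $q(g)=q(g')$ for some $|g'|\le R$, so the first term is at least $(\rho_{ij}-\delta)_+^p$. Otherwise the second term is at least $\delta R\ge\rho_{ij}^p$. Letting $\delta\to0$ gives $(\rho_{ij}^p)\in\overline{\Fc_n}$.

Conversely, let $(\rho_{ij}^p)$ be a limit of arrays given by vectors $z_i^{(r)}$ in a sequence of permutation quotients. In each, choose $z_i^{(r)}$ in its orbit nearest to $z_1^{(r)}$, and let $s_{ij}$ act as a group element attaining the distance between the $i$th and $j$th orbits. Move the origin to $z_1^{(r)}$. The actions become affine, and their linear parts are coordinate permutations. The vectors $z_i^{(r)}$ and $s_{ij}z_j^{(r)}$ are bounded uniformly in $r$, and hence so is $g\cdot0$ for each $g\in F$.

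Thus $F$ acts isometrically on the Banach space ultraproduct along a non-principal ultrafilter, with lattice automorphisms as linear parts. The limit vectors satisfy $z_1=0$ and $\|z_i-gz_j\|\ge\rho_{ij}$ for all $g$, with equality for $g=s_{ij}$. Let $E$ be the closed vector sublattice generated by the orbits of the $z_i$. It is separable. It is invariant, because the linear part of $g$ sends $hz_i$ to $ghz_i-gz_1$. The $p$th power of its norm is additive on disjoint vectors, so $E$ is an $L^p$-space by Kakutani's theorem~\cite[Theorem~1.b.2]{LT}.
\end{proof}

\subsection{From finite groups to point clouds}

We encode an orbit by listing its elements, as is done for Wasserstein spaces in~\cite{ZolFlat}. Additional points hold the coordinates in place.

\begin{proposition}\label{prop:FT}
Every finite subset of a permutation quotient embeds isometrically in $\Net_p$, with image consisting of networks of point clouds. In particular, $\Fc_n\subset\Tc_n$.
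\end{proposition}

\begin{proof}
Let $z_1,\dots,z_n\in\ell^p_N$ have distances $\rho_{ij}$ in $\ell^p_N/G$. Put $X=\{*\}\sqcup[N]\sqcup G$, $m=|X|$ and $c=(m^2/(2|G|))^{1/p}$. Let $C=c\max_{i,a}|z_i(a)|$ and $D=m^{2/p}\max\rho_{ij}$, and fix $K>C+D$. Define symmetric kernels $k_i$ on $X$, vanishing on the diagonal, by
\[
k_i(*,a)=L-(a+1)K,\qquad k_i(*,g)=L-K,\qquad k_i(a,g)=L+c\,(gz_i)(a)
\]
for $a\in[N]$ and $g\in G$, and $k_i=L$ on all other pairs of distinct points. As $L\to\infty$, the kernel $k_i/L$ tends to the metric of a regular simplex, whose Gram matrix is positive definite. So we can fix $L$ such that each $k_i$ is the distance function of a Euclidean point cloud, with all distances between distinct points at least $D$.

Every edge at $*$ is shorter than every other edge. Each Vietoris-Rips complex is therefore either a star together with isolated points, or a cone with apex $*$. So the networks $P_i$ of these clouds have $Y=\emptyset$, and only the first term of the cost is present.

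By Birkhoff's theorem, any coupling of the uniform measures is a convex combination, with weights $t_\sigma$, of the couplings given by permutations $\sigma$ of $X$. Its cost for $P_i,P_j$ is
\[
\frac1{m^2}\sum_{\sigma,\tau}t_\sigma t_\tau\,W(\sigma,\tau),\qquad W(\sigma,\tau)=\sum_{x,x'\in X}|k_i(x,x')-k_j(\sigma x,\tau x')|^p.
\]
We claim that $W(\sigma,\tau)\ge m^2\rho_{ij}^p$ always. If $\sigma x\ne\tau x$ for some $x$, the term $x'=x$ is already at least $D^p$. Now let $\sigma=\tau$. Give the pairs $\{*,a\}$ level $a+1$, the pairs $\{*,g\}$ level $1$, and all other pairs of distinct points level $0$. If $\sigma$ changes the level of a pair, that pair contributes at least $(K-C)^p\ge D^p$. Otherwise $\sigma$ fixes $*$, the only point lying in no pair of level $0$. It then fixes $[N]$ pointwise and permutes $G$, so
\[
W(\sigma,\sigma)=2c^p\sum_{g\in G}\|gz_i-\sigma(g)z_j\|^p\ge2c^p|G|\rho_{ij}^p=m^2\rho_{ij}^p.
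\]
Equality holds for $\sigma(g)=g\gamma$, where $\|z_i-\gamma z_j\|=\rho_{ij}$. Hence $d(P_i,P_j)=\rho_{ij}$.
\end{proof}

\subsection{The characterisation}

For a metric $\rho$ and $\varepsilon>0$, let $\rho_\varepsilon(i,j)=(\rho(i,j)^p+\varepsilon)^{1/p}$ for $i\ne j$.

\begin{theorem}\label{thm:main}
Let $1\le p<\infty$. Then $\overline{\Tc_n}=\Qc_n=\overline{\Fc_n}$ for all $n$. For a finite metric space $(M,\rho)$, the following are equivalent.
\begin{enumerate}
\item[(i)] $(M,\rho)$ embeds almost isometrically in $\Net_p$.
\item[(ii)] $(M,\rho)$ embeds isometrically in an $L^p$-quotient.
\item[(iii)] For every $\varepsilon>0$, $(M,\rho_\varepsilon)$ embeds isometrically in a permutation quotient.
\item[(iv)] For every $\varepsilon>0$, $(M,\rho_\varepsilon)$ is isometric to a set of networks of point clouds in $\Net_p$.
\end{enumerate}
In particular, a metric inequality holds in $\Net_p$ if and only if it holds in every $L^p$-quotient.
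\end{theorem}

\begin{proof}
The equalities, and with them the equivalence of (i) and (ii), follow from Propositions~\ref{prop:TQ}, \ref{prop:QF} and~\ref{prop:FT}. By Lemma~\ref{lem:cone}, the constant array $\varepsilon$ is an interior point of the convex cone $\Fc_n$. Adding it to a point of $\overline{\Fc_n}$ gives a point of $\Fc_n$, so (ii) implies (iii). Proposition~\ref{prop:FT} shows that (iii) implies (iv), and letting $\varepsilon\to0$ shows that (iv) implies (i).
\end{proof}

\begin{corollary}\label{cor:consequences}
\leavevmode
\begin{enumerate}
\item[(a)] For every finite metric space $(M,r)$, the space $(M,r^{1/p})$ embeds isometrically in $\Net_p$. In particular, $\Net_1$ contains every finite metric space.
\item[(b)] For $p=2$, the spaces in Theorem~\ref{thm:main} are exactly the finite flat spaces. The space $\Net_2$ has Markov type $2$ with constant $1$.
\end{enumerate}
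\end{corollary}

\begin{proof}
Part (a) follows from Lemma~\ref{lem:cone} and Proposition~\ref{prop:FT}. For (b), finite flat spaces are by definition the limits of finite subsets of quotients of Euclidean spaces by finite groups. The arrays arising from such quotients lie between $\Fc_n$ and $\Qc_n$. Inequality~\eqref{eq:markov} holds in these quotients and passes to limits.
\end{proof}

Part (a) is an isometric counterpart of the snowflake universality of Wasserstein spaces~\cite{ANN}.

\subsection{A complete list of quadratic inequalities}

In this subsection $p=2$. The \emph{type} of a pair of distinct vertices of $T_M$ is the sequence of labels along the path joining them, taken up to reversal. For a type $w$, let $|w|$ be the number of edges of the path, and let $\rho(w)$ be the distance between its two end labels.

\begin{definition}[Balanced Test Matrix]
A \emph{test matrix} is a finitely supported, symmetric, positive semidefinite matrix $A$, indexed by the vertices of $T_M$, whose rows sum to zero. Write $A(w)$ for the sum of $A(u,v)$ over all ordered pairs of type $w$. We call $A$ \emph{balanced} if $A(w)\ge0$ whenever $|w|\ge2$.
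\end{definition}

\begin{theorem}\label{thm:list}
A finite metric space $(M,\rho)$ embeds almost isometrically in $\Net_2$ if and only if
\begin{equation}\label{eq:list}
\sum_{u,v}A(u,v)\,\rho(\bar u,\bar v)^2\le0\qquad\text{for every balanced test matrix }A.
\end{equation}
Every such space satisfies all tree comparisons.
\end{theorem}

\begin{proof}
Consider the following system in unknowns $\psi(w)$ indexed by types:
\begin{equation}\label{eq:system}
\begin{gathered}
\psi(w)=\rho(w)^2\quad(|w|=1),\qquad\psi(w)\ge\rho(w)^2\quad(|w|\ge2),\\
\sum_wA(w)\psi(w)\le0\quad\text{for every test matrix }A.
\end{gathered}
\end{equation}
We show that both conditions are equivalent to its solvability.

Suppose that $M$ embeds almost isometrically. By Theorem~\ref{thm:main} and Proposition~\ref{prop:QF}, there are vectors $z_i$ in a Hilbert space and a group of isometries $\Gamma$ whose orbit distances are $\rho(i,j)=\|z_i-\gamma_{ij}z_j\|$, with $\gamma_{ij}\in\Gamma$ and $\gamma_{ji}=\gamma_{ij}^{-1}$. Root $T_M$. If the path from the root to $u$ has labels $i_0,\dots,i_l$, put
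\[
f(u)=\gamma_{i_0i_1}\cdots\gamma_{i_{l-1}i_l}z_{i_l}.
\]
If the path from $u$ to $v$ has labels $j_0,\dots,j_l$, then $\|f(u)-f(v)\|=\|z_{j_0}-\gamma_{j_0j_1}\cdots\gamma_{j_{l-1}j_l}z_{j_l}\|$. Thus $f$ satisfies~\eqref{eq:tree}, which proves the last assertion, and $\|f(u)-f(v)\|^2$ is a function $\psi$ of the type. It solves~\eqref{eq:system}, because every test matrix satisfies
\[
\sum_{u,v}A(u,v)\|f(u)-f(v)\|^2=-2\sum_{u,v}A(u,v)\langle f(u),f(v)\rangle\le0.
\]

Conversely, a solution $\psi$ defines a conditionally negative definite kernel on $T_M$, with value zero on the diagonal. By Schoenberg's theorem~\cite{Schoenberg}, it equals $\|f(u)-f(v)\|^2$ for a map $f$ to a Hilbert space $H$, which we take to be the closed affine hull of the image. Deck transformations of $T_M$ preserve types, so they induce surjective isometries of $H$. They act transitively on the vertices with a given label. The first line of~\eqref{eq:system} says that the distance between the orbits labelled $i$ and $j$ is $\rho(i,j)$. So condition (ii) of Theorem~\ref{thm:main} holds.

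It remains to compare~\eqref{eq:system} with~\eqref{eq:list}. If $\psi$ is a solution and $A$ is balanced, then $\sum_wA(w)\rho(w)^2\le\sum_wA(w)\psi(w)\le0$, which is~\eqref{eq:list}.

Now assume~\eqref{eq:list}. If a finite subsystem of~\eqref{eq:system} had no solution, Farkas' lemma would give a non-negative combination $A$ of test matrices with $A(w)\ge0$ for $|w|\ge2$ and $\sum_wA(w)\rho(w)^2>0$. This $A$ would be a balanced test matrix violating~\eqref{eq:list}. So every finite subsystem is solvable.

For a path $u_0,\dots,u_l$ of type $w$, the quadratic form
\[
a\mapsto l\sum_{r=1}^l(a(u_r)-a(u_{r-1}))^2-(a(u_l)-a(u_0))^2
\]
is given by a test matrix. Hence finitely many constraints of~\eqref{eq:system} imply $\psi(w)\in[0,|w|^2\operatorname{diam}(M)^2]$. Given a finite subsystem, add these constraints for each of its variables, solve, and reset all other variables to zero. This gives a solution of the subsystem in the product of these intervals. The product is compact, so the whole system has a solution.
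\end{proof}

\begin{remark}
If $A(u,v)\ge0$ for \emph{each} pair at distance at least two, then~\eqref{eq:list} already follows from~\eqref{eq:tree}. Theorem~\ref{thm:list} only requires this sign after summing over pairs of the same type. Theorem~\ref{thm:plane} shows that this gives strictly more.
\end{remark}

\section{Characterisation of geodesics and curvature}\label{sec:geodesics}

In this section $1<p<\infty$, so that $L^p$-spaces are strictly convex. We only need the following special case of Section~\ref{sec:finite}.

\begin{lemma}\label{lem:star}
For $P,P_1,\dots,P_r\in\Net_p$, there are vectors $x_i$ in an $L^p$-space with $\|x_i\|=d(P,P_i)$ and $\|x_i-x_j\|\ge d(P_i,P_j)$.
\end{lemma}

\begin{proof}
Realise the points in a quotient with attained distances, by Propositions~\ref{prop:TQ} and~\ref{prop:QF}. Put the origin at a representative of $P$, and choose nearest representatives of the others.
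\end{proof}

\subsection{Geodesics in the space of topological networks}

\begin{lemma}\label{lem:midpoint}
Every midpoint $P_*$ of $P_0,P_1\in\Net_p$ is the midpoint of a convex geodesic from $P_0$ to $P_1$.
\end{lemma}

\begin{proof}
Let $\ell=d(P_0,P_1)$, and take optimal pairs for $(P_0,P_*)$ and $(P_*,P_1)$. Glue the couplings $\pi^v$ along $\mu_*$ to obtain $\xi^v$. Glue the parts of the couplings $\pi^e$ lying over $Y_*$ along $\nu_*$, by disintegration. Add their remaining parts as measures on triples $(y_0,\partial,\partial)$ and $(\partial,\partial,y_1)$. This gives a measure $\xi^e$ on triples $(y_0,y_*,y_1)\ne(\partial,\partial,\partial)$.

For $r\in\{0,*,1\}$, put $a_r=\iota_r(y_r)$ if $y_r\ne\partial$. If $y_r=\partial$, put $a_r=\Proj\iota_*(y_*)$ when $y_*\ne\partial$, and otherwise let $a_r$ be the projection of the only off-diagonal point of the triple. Write $x_r=(k_r,\omega_r,a_r)$. The differences of the $x_r$ lie in
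\[
L^p(\xi^v\otimes\xi^v)\oplus_pL^p(\xi^v\otimes\xi^e)\oplus_pL^p(\xi^e;\R^2),
\]
and $\|x_0-x_*\|=\|x_*-x_1\|=\ell/2$. The outer marginals of $\xi^v,\xi^e$, with any mass at $(\partial,\partial)$ removed, form a pair of couplings of $P_0,P_1$. Its cost is at most $\|x_0-x_1\|^p\le\ell^p$. So this pair is optimal and $\|x_0-x_1\|=\ell$. Strict convexity gives $x_*=(x_0+x_1)/2$.

The point $a_r$ lies on the diagonal if $y_r=\partial$, and above it otherwise. Hence, almost everywhere, $y_*=\partial$ if and only if $y_0=y_1=\partial$, and so neither occurs. Where $y_1=\partial$, applying $\Proj$ to $2a_*=a_0+\Proj a_*$ gives $a_1=\Proj a_*=\Proj a_0$. The case $y_0=\partial$ is symmetric. Thus $(\xi^v,\xi^e)$ couples $P_*$ at zero cost with the midpoint of the convex geodesic of this optimal pair.
\end{proof}

\begin{theorem}\label{thm:geodesics}
For $1<p<\infty$, every geodesic in $\Net_p$ is convex.
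\end{theorem}

\begin{proof}
Let $(P_t)$ be a geodesic of length $\ell>0$. By Lemma~\ref{lem:midpoint}, a convex geodesic $(P_t')$ agrees with it at $t=0,\frac12,1$. For $t>\frac12$, apply Lemma~\ref{lem:star} with centre $P_{1/2}$ to $P_0,P_t,P_t'$, obtaining vectors $x_0,x,x'$. Then $\|x-x_0\|\ge t\ell=\|x\|+\|x_0\|$, so $x=-(2t-1)x_0$ by strict convexity. The same holds for $x'$. Hence $d(P_t,P_t')\le\|x-x'\|=0$. The case $t<\frac12$ is symmetric.
\end{proof}

The corresponding statement for GW spaces is in~\cite{Sturm,BMNN}. For $p=1$ it fails, as noted in~\cite{ZSNB}.

\subsection{Optimal curvature inequalities}

For $0<t<1$, define
\[
C_p(t)=\begin{cases}\displaystyle\max_{s\in\R}\big[(1-t)|s|^p+t|s-1|^p-|s-t|^p\big],&1<p<2,\\[6pt](p-1)\,t(1-t),&2\le p<\infty.\end{cases}
\]
The maximum exists, since the bracket is positive and tends to zero as $|s|\to\infty$.

\begin{theorem}\label{thm:curvature}
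Let $1<p<\infty$ and $r=\min(p,2)$. For every geodesic $(P_t)$ and every point $P'$ in $\Net_p$,
\[
d(P_t,P')^r\ge(1-t)\,d(P_0,P')^r+t\,d(P_1,P')^r-C_p(t)\,d(P_0,P_1)^r.
\]
The constant $C_p(t)$ is the smallest possible, for every $p$ and $t$.
\end{theorem}

\begin{proof}
In any $L^p$-space,
\begin{equation}\label{eq:smooth}
(1-t)\|a\|^r+t\|b\|^r-\|(1-t)a+tb\|^r\le C_p(t)\|a-b\|^r.
\end{equation}
For $p<2$ this follows by integrating the scalar inequality, and the constant is optimal on $\R$. For $p\ge2$ it is the usual uniform smoothness inequality; compare~\cite{BCL}. Indeed, by H\"older's inequality, the second derivative of $\|\cdot\|^2$ at $u\ne0$ in direction $v$ is at most
\[
2(p-1)\|u\|^{2-p}\int|u|^{p-2}v^2\le2(p-1)\|v\|^2.
\]
Equality holds for $u=(1,1)$ and $v=(1,-1)$ in $\ell^p_2$, so short segments show that the constant is optimal.

Apply Lemma~\ref{lem:star} with centre $P_t$ to $P_0,P_1,P'$, obtaining $x_0,x_1,x$. By strict convexity, $(1-t)x_0+tx_1=0$ and $\|x_0-x_1\|=d(P_0,P_1)$. Now use~\eqref{eq:smooth} with $a=x-x_0$ and $b=x-x_1$.

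For optimality, Proposition~\ref{prop:FT} embeds any four points of $\ell^p_2$ isometrically in $\Net_p$. Since $\Net_p$ is geodesic, the images of three collinear points lie on a geodesic.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{A closed geodesic}

The word ``almost'' cannot be removed from Theorem~\ref{thm:main}, except when $p=1$.

\begin{proposition}
For $1<p<\infty$, the subset $\{0,1,2,3\}$ of the $L^p$-quotient $\R/4\Z$ does not embed isometrically in $\Net_p$.
\end{proposition}

\begin{proof}
Suppose it does. By Lemma~\ref{lem:midpoint}, each of the four networks is the midpoint of a convex geodesic between its neighbours. Write $\iota=(b,b+h)$, where the birth time $b$ and the persistence $h$ are positive, and put $h(\partial)=0$. The functionals
\[
U(P)=\|k\|_p^p+\|\omega\|_p^p+\int h^p\,\diff\nu,\qquad V(P)=\int h^pe^{-b}\,\diff\nu
\]
are finite, and they are well defined on $\Net_p$ because optimal couplings exist.

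Along a convex geodesic, $k,\omega,h$ are affine in $t$. So $U$ at the midpoint is at most its average at the endpoints. Summing the four inequalities forces equality in each. By strict convexity, each of the four pairs of couplings preserves $k$, $\omega$ and $h$ almost everywhere. In particular, no mass is matched with $\partial$. The same argument now applies to $V$, by strict convexity of $e^{-b}$, and shows that $b$ is preserved too. So the costs are zero, although opposite points are at distance $2$.
\end{proof}

\subsection{A projective plane}

The tree comparisons cannot replace the list in Theorem~\ref{thm:list}. The map $f$ in~\eqref{eq:tree} may treat the direction towards a root differently from all others, and the following example exploits this freedom.

\begin{theorem}\label{thm:plane}
There is a metric space $M$ with $2814$ points which satisfies all tree comparisons but does not have Markov type $2$ with constant $1$. It is not a finite flat space, and it does not embed almost isometrically in $\Net_2$ or in isometric quotients of Hilbert space.
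\end{theorem}

\begin{proof}
Let $M$ be the set of points and lines of the projective plane of order $37$. Its incidence graph is bipartite and $38$-regular, with girth $6$ and diameter $3$. Call the graph distance of a pair its \emph{class}, and put
\[
\rho^2=17,\ 32,\ 53\qquad\text{on pairs of class }1,\ 2,\ 3.
\]
This is a metric, since $\sqrt{53}<2\sqrt{17}$.

Consider the stationary simple random walk on the incidence graph. After three steps it is at graph distance $3$ from its start if it has not backtracked, and at graph distance $1$ otherwise. Hence
\[
\mathbb E\,\rho(Z_0,Z_3)^2=17+36\Big(\frac{37}{38}\Big)^2>51=3\,\mathbb E\,\rho(Z_0,Z_1)^2.
\]
This violates~\eqref{eq:markov}. The non-embedding claims follow from Theorem~\ref{thm:main} and Corollary~\ref{cor:consequences}.

We now construct $f$ on $T_M$ satisfying~\eqref{eq:tree}. Root the tree, and give each edge the class of its pair of labels. Take the orthogonal sum of a Euclidean plane for each vertex and a line for each edge of class $3$. In the plane of $u$, choose vectors $\mathbf c_u,\mathbf p_u,\mathbf w_u$ of lengths $1,4,4$, at mutual angles $120^\circ$. For an edge $e$ at $u$, put
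\[
a(u,e)=\begin{cases}
\mathbf c_u&\text{if $e$ has class $1$ and leads to a child of }u,\\
\mathbf p_u&\text{if $e$ has class $1$ and leads to the parent of }u,\\
\mathbf w_u&\text{if $e$ has class }2,\\
0&\text{if $e$ has class }3.
\end{cases}
\]
Define $f$ by its increments. Along an edge $e=uv$ of class $1$ or $2$, let $f(v)-f(u)=a(u,e)-a(v,e)$. Along an edge of class $3$, let the increment have length $\sqrt{53}$ and lie in the line of that edge. The squared lengths are $1+16$, $16+16$ and $53$, so equality holds in~\eqref{eq:tree} on edges.

Define the \emph{value} of a path to be the squared distance between the images of its ends. Increments along disjoint edges are orthogonal. So the value is the sum of $\rho^2$ over the edges, plus a term $-2\langle a(u,e),a(u,e')\rangle$ for each two consecutive edges $e,e'$ meeting at $u$. This term is zero if either edge has class $3$. Otherwise it is given by
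\[
\begin{array}{c|ccccc}
\text{vectors}&\mathbf c,\mathbf c&\mathbf c,\mathbf p&\mathbf c,\mathbf w&\mathbf p,\mathbf w&\mathbf w,\mathbf w\\\hline
\text{term}&-2&4&4&16&-32
\end{array}
\]
The combination $\mathbf p,\mathbf p$ does not occur, since a vertex has at most one parent. The table shows that extending a path by one edge never decreases its value. It therefore suffices to find, in each path with distinct end labels, a subpath whose value is at least their squared distance.
\begin{itemize}
\item If the end labels have class $1$, any edge will do.
\item If they have class $2$, the path contains an edge of class $2$ or $3$, or else two consecutive edges of class $1$. The latter have value at least $34-2=32$.
\item If they have class $3$, we may assume there is no edge of class $3$. By bipartiteness, there is an edge of class $1$. If there is also an edge of class $2$, then some two consecutive edges have classes $1$ and $2$, and value at least $17+32+4=53$. Otherwise there are three consecutive edges of class $1$. At the end of the middle edge farther from the root, the vectors are $\mathbf p$ and $\mathbf c$. So the value is at least $51+4-2=53$.
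\end{itemize}
This proves~\eqref{eq:tree}.
\end{proof}

\section{Conclusion}

Non-negative curvature is one of many constraints on TpOT distances. For every finite exponent, the full set of constraints is that of isometric quotients of $L^p$, and Euclidean point clouds satisfy no others. For $p=2$ they are generated by the inequalities~\eqref{eq:list}. Since the clouds in Proposition~\ref{prop:FT} have empty diagrams, the same characterisation holds for the GW distance on Euclidean point clouds. We have not determined which arrays on the boundary of $\Qc_n$ are realised exactly in $\Net_p$, nor found an equally explicit list of inequalities for $p\notin\{1,2\}$.

\end{document}
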